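# Implosion of the Compressible Nematic Liquid Crystal Flow at Every Mach Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the compressible flow of nematic liquid crystals on the torus $T^N$ $(N=2,3)$ with constant viscosities. We give smooth initial data, with density one and velocity zero, whose density becomes unbounded in finite time for every Mach number and every increasing pressure law. The lifespan is bounded independently of both. Hence the strong incompressible limit, which is known for short times and for small data, cannot hold globally for large data. In two dimensions the blow-up is stable under perturbations having the symmetries of the square.

## 1. Introduction

A nematic liquid crystal is a fluid of elongated molecules with a locally preferred orientation. In the theory of Ericksen [8] and Leslie [17], this orientation is a unit vector field $n$, the director. The flow carries the director, and distortions of the director exert a force on the flow.

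We consider the simplified compressible model
$$
\begin{cases}
\rho_t+\nabla\cdot(\rho u)=0,\\
\rho\dot u+\lambda^2\nabla P(\rho)=Lu-\nu\nabla\cdot\big(\nabla n\odot\nabla n-\tfrac12|\nabla n|^2I_N\big),\\
\dot n=\theta h,\qquad h=h(n)=\Delta n+|\nabla n|^2n,
\end{cases}\tag{1.1}
$$
on $T^N=(\mathbb R/2\pi\mathbb Z)^N$. Here $\rho>0$ is the density, $u\in\mathbb R^N$ the velocity, $n\in S^2$, and $\lambda^{-1}$ the Mach number. We write $\dot f=f_t+u\cdot\nabla f$, $Lu=\mu\Delta u+(\mu+\kappa)\nabla(\nabla\cdot u)$ and $(\nabla n\odot\nabla n)_{ij}=\partial_in\cdot\partial_jn$. The $i$-th component of the elastic force equals $-\nu\,\partial_in\cdot h$. We assume
$$
\mu,\nu,\theta,\lambda>0,\quad 2\mu+N\kappa\ge0,\quad P\in C^1[0,\infty)\cap C^\infty(0,\infty),\quad P'>0\ \text{on }(0,\infty).\tag{1.2}
$$

Put $E(n)=\frac12\int|\nabla n|^2$ and $\Pi(\rho)=\rho\int_1^\rho (P(s)-P(1))s^{-2}ds\ge0$. Smooth solutions obey the energy law
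$$
\frac{d}{dt}\Big[\int\big(\tfrac12\rho|u|^2+\lambda^2\Pi(\rho)\big)+\nu E(n)\Big]+\int\big(\mu|\nabla u|^2+(\mu+\kappa)(\nabla\cdot u)^2+\nu\theta|h|^2\big)=0.\tag{1.3}
$$
A large $\lambda$ therefore penalizes deviations of $\rho$ from $1$. The formal limit as $\lambda\to\infty$ is
$$
\nabla\cdot u=0,\qquad \dot u+\nabla p=\mu\Delta u-\nu\nabla\cdot(\nabla n\odot\nabla n),\qquad \dot n=\theta h.\tag{1.4}
$$

In two dimensions, Lin, Lin and Wang [19] constructed global weak solutions of (1.4) with finitely many singular times. At such a time a harmonic sphere, or bubble, concentrates. For the harmonic map heat flow, finite-time bubbling was discovered by Chang, Ding and Ye [4] and analyzed in [28, 24, 5]. Singular solutions of (1.4) were constructed by Huang, Lin, Liu and Wang [13] in three dimensions and by Lai, Lin, Wang, Wei and Zhou [16] in two.

For (1.1), Huang, Wang and Wen [14] proved local existence of strong solutions and a blow-up criterion involving both $\rho$ and $\nabla n$; see [9] for two dimensions. Global classical solutions exist for small energy [18], and global weak solutions exist when the director lies in a hemisphere [15, 20]. Recently Liu, Ma and Xu [22] obtained global large solutions on $T^2$ for large bulk viscosity, under an angle condition on the director.

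The singularities of (1.1) known to us are those of the Navier–Stokes equations. They either involve vacuum, following Xin [29], or are the three-dimensional implosions of Merle, Raphaël, Rodnianski and Szeftel [23], see also [3]. The latter follow self-similar Euler profiles and need a small adiabatic exponent.

Ding, Huang, Wen and Zi [7] justified the limit from (1.1) to (1.4) on $T^N$ for well-prepared data. For large data they obtained a time interval independent of $\lambda$, on which $\rho-1=O(\lambda^{-1})$ in $H^s$. For small data this interval exhausts $[0,\infty)$ as $\lambda\to\infty$; see also [2]. Can the smallness be removed? Without the director it can in two dimensions, by the theorem of Hagstrom and Lorenz [11]. With the director, one might still expect a stiff pressure to keep the density near $1$, even if the director becomes singular.

We show that this expectation is false: the density can become unbounded at every Mach number. A shrinking bubble drags the fluid inwards, and the compression it produces is proportional to the logarithm of its radius. A bounded pressure cannot compensate for this in finite time.

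The results are stated in Section 2. Section 3 shows that a concentrated bubble keeps its shape, uniformly in $\lambda$. Section 4 bounds the lifespan, and Section 5 proves that the density is unbounded.

Several tools are borrowed. The first-order factorization and the modulation argument follow [10], and Lemma 3.3(a) is a periodic variant of the rigidity estimate in [1]. The logarithmic interaction between a bubble and a background of opposite orientation underlies [4, 28, 26, 5]. Following $\log\rho$ along a particle path by means of the momentum equation goes back to [27, 6, 21], and Lemma 5.2 uses the method of [12, 25]. The new ingredients are the virial argument of Section 4, which needs only the energy of the fluid, and the inequality (5.6), which ties the density to the radius of the bubble.

## 2. Notations and Statements of Main Results

We denote by $\|\cdot\|$, $\|\cdot\|_s$ and $\|\cdot\|_\infty$ the norms of $L^2$, $H^s$ and $L^\infty$ on the torus. Initial data are always smooth, with $\rho_0>0$ and $|n_0|=1$. By the standard local theory (see [14, 7]), they generate a unique smooth solution on a maximal interval $[0,T^\lambda)$. The solution can be continued as long as $\|1/\rho\|_\infty$ and the Sobolev norms stay bounded.

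**Theorem 2.1.** *Let $N=2$ or $3$ and $\mu,\nu,\theta,T>0$. There is $n_0\in C^\infty(T^N,S^2)$ with the following property. For all $\lambda$, $\kappa$ and $P$ satisfying (1.2), the solution of (1.1) with initial data $(1,0,n_0)$ satisfies*
$$
T^\lambda\le T,\qquad \limsup_{t\uparrow T^\lambda}\|\rho(t)\|_\infty=\infty.\tag{2.1}
$$
*If $N=2$, then $E(n_0)$ can be taken arbitrarily close to $4\pi$, the energy of one bubble.*

**Remark 2.1.** These data satisfy the hypotheses of [7, Theorem 2.1]. So for large $\lambda$ the same solutions obey $\|\rho-1\|_\infty\le C\lambda^{-1}$ on a fixed interval $[0,T_0]$, and then implode by time $T$. Thus the smallness in [7, Theorem 2.2] cannot be removed. Since $n_0$ does not depend on $\kappa$, a large bulk viscosity does not prevent the implosion either; compare [22].

Theorem 2.1 follows from two more precise results on $T^2=[-\pi,\pi)^2$. Let $(r,\alpha)$ be polar coordinates, $\omega=x/r$ and $B_R=\{r<R\}$. We regard $\mathbb R^2$ as the plane spanned by $e_1,e_2$ in $\mathbb R^3$, and write $n=(n',n_3)$ and $a^\perp=e_3\times a$. Set
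$$
\|f\|_*=\|\nabla f\|+\|f/r\|,\qquad \mathcal F_0=\int\big(\tfrac12\rho_0|u_0|^2+\lambda^2\Pi(\rho_0)\big).
$$

The eight symmetries $S$ of the square act on $\mathbb R^3$, fixing $e_3$. A scalar is called *symmetric* if $f(Sx)=f(x)$ for all $S$, and a vector field if $f(Sx)=Sf(x)$. By uniqueness, (1.1) preserves symmetry. For symmetric solutions $u$ and $n'$ are odd, so $u(0,t)=0$ and $n(0,t)$ is constant.

Fix a smooth nonincreasing function $\chi$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. The bubble of radius $\ell\in(0,\frac14]$ is
$$
Q_\ell=\sin\varphi_\ell\ \omega+\cos\varphi_\ell\ e_3,\qquad \varphi_\ell(r)=\pi-2\chi(r/2)\arctan(\ell/r).\tag{2.2}
$$

**Theorem 2.2.** *Let $T>0$, and let $W_0:T^2\to\mathbb R^2$ be smooth and symmetric, with $\|W_0\|_*=\frac12$ and $\nabla\cdot W_0(0)<0$. There is $\delta\in(0,\frac12)$, depending only on $\mu,\nu,\theta,T,W_0$, such that $T^\lambda\le T$ for all symmetric data satisfying*
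$$
\ell_0\log(1/\ell_0)+\|n_0-Q_{\ell_0}-\varepsilon W_0\|_*+\mathcal F_0^{1/2}<\delta\varepsilon\tag{2.3}
$$
*for some $\ell_0\in(0,\frac14]$ and $\varepsilon\in(0,\delta]$.*

Condition (2.3) implies
$$
\ell_0+\|n_0-Q_{\ell_0}\|_*+\mathcal F_0^{1/2}\le\varepsilon.\tag{2.4}
$$

**Theorem 2.3.** *Let $T>0$. There is $\varepsilon_0>0$, depending only on $\mu,\nu,\theta,T$, such that the following holds for symmetric data satisfying (2.4) with $\varepsilon\le\varepsilon_0$. If $T^\lambda\le T$, then $\rho$ is unbounded on $T^2\times[0,T^\lambda)$. If in addition $\int_0^{T^\lambda}\|\nabla^2n\|^2=\infty$, then $\rho$ is unbounded on $B_{r_0}\times[0,T^\lambda)$ for every $r_0>0$.*

**Remark 2.2.** The data satisfying (2.3) form an open subset of the smooth symmetric data, and they include ill-prepared ones. By Theorem 2.3, the director cannot become singular in this regime unless the density does, so the criteria of [14, 9] need no condition on $n$ here.

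**Remark 2.3.** We do not determine the blow-up rate, and we make no claim about nonsymmetric perturbations. The three-dimensional examples are independent of $x_3$.

## 3. Uniform Stability of the Bubble

From now on $N=2$. In Sections 3 and 4, all constants are independent of $\lambda$, $\kappa$, $P$, $\ell$ and $\varepsilon$.

**Lemma 3.1.** *We have $\|f/r\|\le C\|\nabla f\|$ for odd $f$. For general $f,g$,*
$$
\|fg/r\|\le C\|f\|_*\|g\|_*,\qquad \|f\|_{L^4}^2+\int\frac{|f|^2}{r}\le C\|f\|\,\|f\|_1 .
$$

**Proof.** The first bound follows from Poincaré's inequality on circles and on $T^2$. For the second, sum the scaled embedding $H^1\subset L^4$ over dyadic annuli to get $\int|f|^4r^{-2}\le C\|f\|_*^4$. The third follows from Ladyzhenskaya's inequality and an integration by parts using $\nabla\cdot\omega=1/r$. $\square$

For a smooth map $n:T^2\to S^2$ and a tangent field $v$ along $n$, let $D_jv$ be the tangential part of $\partial_jv$. Define
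$$
D^\pm v=D_1v\pm n\times D_2v,\qquad q=q(n)=\partial_1n+n\times\partial_2n,\qquad J=n\cdot(\partial_1n\times\partial_2n).
$$
The operators $D_j$ commute with $n\times$. Moreover $D_1\partial_2n=D_2\partial_1n$ and $[D_1,D_2]v=-J\,n\times v$. Hence
$$
|q|^2=|\nabla n|^2-2J,\quad h=D^-q,\quad \int h\cdot v=-\int q\cdot D^+v,\quad \|D^\pm v\|^2=\|Dv\|^2\mp\int J|v|^2.\tag{3.1}
$$
In particular, $E(n)=4\pi+\frac12\|q\|^2$ if $n$ has degree one.

Write $Q=Q_\ell$ and $m=\ell/(\ell^2+r^2)\le 1/(2r)$. The map $Q$ is smooth, symmetric and of degree one. On $B_1$ we have $\varphi_\ell=2\arctan(r/\ell)$, and so
$$
q(Q)=h(Q)=0,\qquad \nabla Q\odot\nabla Q=4m^2I_2\qquad\text{on }B_1.
$$
Outside $B_1$ the first and second derivatives of $Q$ are $O(\ell)$. Consequently
$$
|\nabla Q|\le Cm,\quad |Q+e_3|\le\frac{C\ell}{\ell+r},\quad \|\nabla^2Q\|\le \frac C\ell,\quad \|\ell\partial_\ell Q\|_*\le C,\quad 0\le E(Q)-4\pi\le C\ell^2.\tag{3.2}
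$$

Let $\eta=n-Q$. Since $Q\cdot\eta=-\frac12|\eta|^2$, integration by parts gives the exact expansion
$$
E(n)=E(Q)+\tfrac12\mathcal B(\eta)-\int h(Q)\cdot\eta,\qquad \mathcal B(\eta)=\int\big(|\nabla\eta|^2-|\nabla Q|^2|\eta|^2\big).\tag{3.3}
$$
If $\|\eta\|_*$ is small, the integrals of the Jacobians of $n$ and $Q$ differ by $O(\|\eta\|_*)$, so $n$ has degree one.

Along $Q$ we use the frame $\tau_1=\cos\varphi_\ell\,\omega-\sin\varphi_\ell\,e_3$, $\tau_2=\omega^\perp$. Fix a nonzero function $0\le z\in C_c^\infty(1,2)$ and put $Z_\ell=\ell^{-2}z(r/\ell)\tau_1$.

**Lemma 3.2.** *Let $v$ be a symmetric Lipschitz tangent field along $Q$, supported in $\overline{B_1}$, with $\int v\cdot Z_\ell=0$. For both weights $w=1$ and $w=m$,*
$$
\|w\nabla v\|+\|wv/r\|\le C\|wD^+v\|.
$$

**Proof.** Put $y=\log(r/\ell)$ and $\xi=v\cdot\tau_1+i\,v\cdot\tau_2$. Since $\cos\varphi_\ell=-\tanh y$,
$$
r|D^+v|=|\xi_y+i\xi_\alpha+\xi\tanh y|,\qquad r|\nabla v|\le C(|\xi_y|+|\xi_\alpha|+|\xi|),\qquad dx=r^2dy\,d\alpha .
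$$
By symmetry $v(0)=0$, and $\xi=\sum_{k\in4\mathbb Z}\xi_k(y)e^{ik\alpha}$ with real $\xi_k$. Set $f_k=\xi_k'+(\tanh y-k)\xi_k$. It suffices to prove that $(1+|k|)\|w\xi_k\|_{L^2(dy)}\le C\|wf_k\|_{L^2(dy)}$.

*Case 1: $|k|\ge4$.* We have
$$
(w\xi_k)'+(\tanh y-w'/w-k)\,w\xi_k=wf_k .
$$
As $-2\le w'/w\le0$, the coefficient has a fixed sign and modulus at least $|k|/4$. Multiplying by $w\xi_k$ and integrating gives the bound.

*Case 2: $k=0$.* By orthogonality, $\xi_0$ vanishes at some $y_0\in(0,\log2)$. Thus
$$
\xi_0(y)=\int_{y_0}^y\frac{\cosh s}{\cosh y}f_0(s)\,ds .
$$
For $s$ between $y_0$ and $y$ we have $\cosh s/\cosh y\le Ce^{-|y-s|}$ and $w(y)\le Cw(s)$. Young's inequality completes the proof. $\square$

**Lemma 3.3.** *There is $\delta_0>0$ with the following property. Let $n$ be smooth and symmetric, and let $\eta=n-Q_\ell$ satisfy $\ell+\|\eta\|_*\le\delta_0$ and $\int\eta\cdot Z_\ell=0$. Then*

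(a) $\ \|\eta\|_*\le C(\|q\|+\ell)$;

(b) $\ \|\nabla|q|\|+\|\nabla^2\eta\|+\|\nabla n\odot\nabla n-\nabla Q\odot\nabla Q\|\le C(\|h\|+\|q\|+\ell)$.

**Proof. Step One: Proof of (a).** By (3.2) and (3.3), $\mathcal B(\eta)\le\|q\|^2+C\ell\|\eta\|_*$. It remains to show that $\mathcal B(\eta)\ge c\|\eta\|_*^2$.

Choose radial functions with $\chi_1^2+\chi_2^2=1$, $\chi_1=1$ for $r\le\sqrt\ell$, $\chi_1=0$ for $r\ge1$, and $r|\nabla\chi_i|\le C/|\log\ell|$. Then
$$
\mathcal B(\eta)\ge\mathcal B(\chi_1\eta)+\mathcal B(\chi_2\eta)-C|\log\ell|^{-2}\|\eta\|_*^2 .
$$

Write $\chi_1\eta=v+bQ$, where $v$ is tangent and $b=-\frac12\chi_1|\eta|^2$. We have $\|v\|_*\le C\|\eta\|_*$, and Lemma 3.1 gives $\|b/r\|\le C\|\eta\|_*^2$. Since $Q$ is harmonic and conformal on $B_1$, integration by parts and (3.1) yield
$$
\mathcal B(\chi_1\eta)=\|D^+v\|^2+\|\nabla b\|^2+4\int b\,\nabla v:\nabla Q .
$$
By Lemma 3.2, this is at least $c\|\chi_1\eta\|_*^2-C\|\eta\|_*^3$.

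For $r\ge\sqrt\ell$ we have $|\nabla Q|^2\le C\ell r^{-2}$ and $Q\cdot e_3\le-\frac12$. The latter gives $|\eta_3|\le2|\eta'|+|\eta|^2$. Applying Lemma 3.1 to the odd field $\chi_2\eta'$, we get
$$
\mathcal B(\chi_2\eta)\ge c\|\chi_2\eta\|_*^2-C(\ell+\|\eta\|_*^2)\|\eta\|_*^2 .
$$
Adding these bounds proves (a) when $\delta_0$ is small.

**Step Two: Proof of (b).** Put
$$
H=\|h\|+\|q\|+\ell,\qquad Y=\|m\nabla\eta\|+\|m\eta/r\|,\qquad R=|\nabla\eta|+m|\eta| .
$$
We have $|q-q(Q)|\le CR$, so $\|q\|\le C\delta_0$. By (3.1),
$$
\|Dq\|^2+\tfrac12\big\||\nabla n|\,q\big\|^2=\|h\|^2+\tfrac12\|q\|_{L^4}^4 .
$$
Since $|\nabla|q||\le|Dq|$, Lemma 3.1 applied to $|q|$ gives
$$
\|\nabla|q|\|+\big\||\nabla n|\,q\big\|\le CH.\tag{3.4}
$$

Next, $|\Delta\eta|\le |h|+C(\ell+m|\nabla\eta|+m^2|\eta|+|\nabla\eta|^2)$. Lemma 3.1 gives $\|\nabla\eta\|_{L^4}^2\le C\delta_0\|\nabla^2\eta\|$ and $\|m\eta\|_{L^4}^2\le C\delta_0Y$. Therefore
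$$
\|\nabla^2\eta\|\le C(H+Y),\qquad \|R\|_{L^4}^2\le C\delta_0(H+Y).\tag{3.5}
$$

Let $\eta^\top=\eta+\frac12|\eta|^2Q$ be the part of $\eta$ tangent at $Q$. On $B_1$,
$$
q=\partial_1\eta+Q\times\partial_2\eta+\eta\times\partial_2Q+\eta\times\partial_2\eta .
$$
Projecting onto the tangent plane at $Q$ gives $|D^+\eta^\top|\le|q|+C|\eta|R$. On $B_1$ we also have $m\le|\nabla n|+|\nabla\eta|$ and $|q|\le CR$. Hence $v=\chi(r)\eta^\top$ satisfies
$$
m|D^+v|\le C\big(|\nabla n||q|+R^2+\ell\big).
$$
By Lemma 3.2, (3.4) and (3.5), $\|m\nabla v\|+\|mv/r\|\le CH+C\delta_0Y$.

The normal part of $\eta$ obeys $m|\nabla(|\eta|^2Q)|\le CR^2$ and
$$
\|m|\eta|^2/r\|\le C\|\eta\|_*\|m\eta\|_*\le C\delta_0Y .
$$
The region $r\ge\frac12$ contributes at most $C\ell$ to $Y$. Altogether $Y\le CH+C\delta_0Y$, so $Y\le CH$. Now (b) follows from (3.4), (3.5) and $|\nabla n\odot\nabla n-\nabla Q\odot\nabla Q|\le C(m|\nabla\eta|+|\nabla\eta|^2)$. $\square$

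We now turn to solutions whose data satisfy (2.4) with $\varepsilon$ small. The director has degree one, and $\mu+\kappa\ge0$. So (1.3) and (3.3) give
$$
\tfrac12\|\sqrt\rho\,u\|^2+\tfrac\nu2\|q\|^2+\int_0^t\big(\mu\|\nabla u\|^2+\nu\theta\|h\|^2\big)\le\mathcal F_0+\nu(E(n_0)-4\pi)\le C\varepsilon^2.\tag{3.6}
$$

**Lemma 3.4.** *Given $T$, there is $\varepsilon_0>0$ with the following property. For symmetric data satisfying (2.4) with $\varepsilon\le\varepsilon_0$, there is a positive $C^1$ function $\ell(t)$ on $[0,T]\cap[0,T^\lambda)$ such that $\eta=n-Q_{\ell(t)}$ satisfies the hypotheses of Lemma 3.3, and*
$$
\ell+\|\eta\|_*\le C\varepsilon,\qquad |\ell_t|\le C(\|h\|+\|\nabla u\|).\tag{3.7}
$$

**Proof.** Let $\Psi(\ell,t)=\int(n(t)-Q_\ell)\cdot Z_\ell$. On $B_1$ we have $\ell\partial_\ell Q=-\sin\varphi_\ell\,\tau_1$. By scaling, there is a constant $c_0>0$ such that
$$
|\Psi|+|\ell\partial_\ell\Psi-c_0|\le C\|n-Q_\ell\|_* .
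$$
With (3.2), this gives a zero $\ell(0)=\ell_0(1+O(\varepsilon))$ of $\Psi(\cdot,0)$, for which $\|\eta(0)\|_*\le C\varepsilon$.

The implicit function theorem continues this zero as long as $\ell+\|\eta\|_*<\delta_0$, after decreasing $\delta_0$ if necessary. The norm $\|\eta\|_*$ is continuous in time because $n(0,t)=e_3$. The radius cannot tend to zero while $n$ is smooth, because $\|\nabla n\|_{L^2(B_\ell)}\ge1$.

The director equation gives
$$
|\partial_t\Psi|\le C\ell^{-1}\big(\|h\|+\|u/r\|\,\|\nabla n\|\big),
$$
and the bound for $\ell_t$ follows from Lemma 3.1. Then (3.6) gives $\ell\le C\varepsilon$ for $t\le T$, and Lemma 3.3(a) gives $\|\eta\|_*\le C\varepsilon$. For small $\varepsilon_0$, a continuity argument completes the proof. $\square$

## 4. A virial estimate and proof of Theorem 2.2

Let $W(t)=e^{\theta t\Delta}W_0$. Decreasing $T$, we may assume that $\nabla\cdot W(0,t)<0$ on $[0,T]$.

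Suppose that the theorem fails. Then there is a sequence of solutions with $T^\lambda>T$ satisfying (2.3) with $\delta\to0$, and hence $\varepsilon\to0$. The parameters $\lambda,\kappa,P$ may vary along this sequence. We omit its index, and $o(\cdot)$ refers to it. Lemma 3.4 applies on $[0,T]$.

**Step One: The virial functional.** For $a\in\mathbb R^2$ define a tangent vector field on $S^2$ by
$$
X_a(n)=(1-n_3)a+(n\cdot a)(e_3-n).
$$
It is the image of the constant field $a$ under the inverse stereographic projection from $e_3$, which is conformal and reverses orientation. Thus $|X_a|=(1-n_3)|a|$, $n\times X_a=-X_{a^\perp}$, and the covariant differential of $X_a$ commutes with $n\times$. For a field $a(x)$ it follows that
$$
D^+\big(X_a(n)\big)=\nabla_qX_a+X_{(\nabla\cdot a,\ \operatorname{curl}a)}(n),\qquad |\nabla_qX_a|\le C|a||q| .
$$

From now on $a=\chi(r)x/r^2$. Away from the origin, $\operatorname{curl}a=0$ and $\nabla\cdot a=\chi_r/r$. The field $X_a(n)$ is Lipschitz on $T^2$, since $n(0,t)=e_3$. By (3.1),
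$$
\int h\cdot X_a(n)=-\int\frac{\chi_r}{r}\,q\cdot X_{e_1}(n)+O\Big(\int\frac{|q|^2}r\Big).
$$
On the support of $\chi_r$ we have $X_{e_1}(n)=2e_1+O(|\eta|+\ell)$. Lemmas 3.1 and 3.3, with (3.6) and (3.7), therefore give
$$
\int h\cdot X_a(n)=-2\int\frac{\chi_r}{r}\,q_1+O(\varepsilon\|h\|+\varepsilon^2).\tag{4.1}
$$

Next we find an approximate potential for $X_\omega$. On the arc $(\sin\varphi,0,\cos\varphi)$, $0\le\varphi\le\pi$, the field $X_{e_1}$ equals $-(1-\cos\varphi)\partial_\varphi$. Extend the function $\pi-\varphi+\sin\varphi$ from this arc to a function $f\in C^\infty(S^2)$ that is even in the second coordinate. Then $\nabla f=X_{e_1}$ on the arc. Set
$$
F(x,n)=f(n\cdot\omega,\ n\cdot\omega^\perp,\ n_3),\qquad V(t)=\int\frac{\chi(r)}{r}F(x,n(x,t))\,dx .
$$

Since $\nabla_nF(x,Q)=X_\omega(Q)=2\omega+O(\ell/(\ell+r))$, Taylor's formula gives
$$
V=\Lambda(\ell)+2\int a\cdot\eta'+O\big(\|\eta\|_*^2+\ell^{1/2}\|\eta\|_*\big),\tag{4.2}
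$$
where
$$
\Lambda(\ell)=2\pi\int_0^1\chi\,(\pi-\varphi_\ell+\sin\varphi_\ell)\,dr,\qquad C^{-1}\ell\log\tfrac1\ell\le\Lambda(\ell)\le C\ell\log\tfrac1\ell .
$$
The error in (4.2) is $o(\varepsilon)$. No orthogonality is used here, so at $t=0$ we may apply (4.2) with $\ell_0$. By (2.3),
$$
V(0)=2\varepsilon\int a\cdot W_0+o(\varepsilon).\tag{4.3}
$$

Finally, $|\nabla_nF(x,n)-X_\omega(n)|\le C|\eta|$ and $\int|u||\nabla n|/r\le C\|\nabla u\|$. The director equation and (4.1) then yield
$$
V_t=-2\theta\int\frac{\chi_r}{r}\,q_1+O\big(\varepsilon\|h\|+\varepsilon^2+\|\nabla u\|\big).\tag{4.4}
$$
By (3.6), (4.3) and (4.4), $|V|\le C\varepsilon$ on $[0,T]$. So (4.2) gives $\ell\log(1/\ell)\le C\varepsilon$. Since $\ell\le C\varepsilon$, we conclude that
$$
\sup_{[0,T]}\ell=o(\varepsilon).\tag{4.5}
$$

**Step Two: The background.** Let $\psi:T^2\to\mathbb R^2$ be smooth and odd, so that $|\psi|\le Cr$. By (3.2), (3.7) and (4.5),
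$$
\int r|\nabla n|^2\le C(\ell+\varepsilon^2)=o(\varepsilon),\qquad \|r\nabla n\|=o(1),\qquad \|Q'\|_{L^1}=o(\varepsilon).
$$
Hence
$$
\int h'\cdot\psi=\int n'\cdot\Delta\psi+o(\varepsilon),\qquad \frac d{dt}\int n'\cdot\psi=\theta\int h'\cdot\psi+o(1)\|\nabla u\| .
$$
Take $\psi=\sin(k\cdot x)e_i$ and solve the resulting differential equation. Since $\eta'/\varepsilon$ is odd and bounded in $H^1$, we find that $\eta'(t)/\varepsilon\rightharpoonup W(t)$ in $H^1$ for each $t$. It also follows that $h'/\varepsilon\rightharpoonup\Delta W$ in $L^2(T^2\times(0,T))$.

Away from the origin, $\nabla Q=o(\varepsilon)$ and $n\to-e_3$ in $L^2$. So $q'=\partial_1\eta'-(\partial_2\eta')^\perp+o(\varepsilon)$ locally in $L^1$ there. As $q/\varepsilon$ is bounded in $L^2$,
$$
q'(t)/\varepsilon\rightharpoonup(\nabla\cdot W,\ \operatorname{curl}W)(t)\quad\text{in }L^2,\qquad 0\le t\le T.\tag{4.6}
$$

**Step Three: The velocity is negligible.** By (2.3), (3.3) and (3.6),
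$$
\tfrac\nu2\|q(T)\|^2+\nu\theta\int_0^T\|h\|^2+\mu\int_0^T\|\nabla u\|^2\le\tfrac\nu2\varepsilon^2\|\nabla W_0\|^2+o(\varepsilon^2).
$$
Divide by $\varepsilon^2$. By Step Two, the lower limit of the sum of the first two terms is at least
$$
\tfrac\nu2\|\nabla W(T)\|^2+\nu\theta\int_0^T\|\Delta W\|^2=\tfrac\nu2\|\nabla W_0\|^2 .
$$
Therefore $\int_0^T\|\nabla u\|^2=o(\varepsilon^2)$.

**Step Four: Conclusion.** The error in (4.4) is now $o(\varepsilon)$ in $L^1(0,T)$. By (4.6) and dominated convergence,
$$
\frac{V(T)-V(0)}\varepsilon\to-2\theta\int_0^T\!\!\int\frac{\chi_r}{r}\,\nabla\cdot W .
$$
The field $a$ is a gradient, and its distributional divergence is $\chi_r/r$ plus a mass $2\pi$ at the origin. Hence
$$
\frac d{dt}\int a\cdot W=\theta\int a\cdot\nabla(\nabla\cdot W)=-2\pi\theta\,\nabla\cdot W(0,t)-\theta\int\frac{\chi_r}{r}\,\nabla\cdot W .
$$
Comparing with (4.2) at $t=T$ and with (4.3), we obtain
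$$
\frac{\Lambda(\ell(T))}{\varepsilon}\to4\pi\theta\int_0^T\nabla\cdot W(0,t)\,dt<0 .
$$
This contradicts $\Lambda>0$ and proves Theorem 2.2. $\square$

## 5. Weighted energy estimates and proofs of Theorems 2.3 and 2.1

In this section we fix a solution as in Lemma 3.4 with $T^\lambda\le T$. Constants may now depend on this solution, on all parameters and on the assumed density bound, but not on $t<T^\lambda$. Put
$$
p=\lambda^2P(\rho),\qquad \beta=2\mu+\kappa>0,\qquad \mathcal D=1+\|\nabla u\|^2+\|h\|^2\in L^1(0,T^\lambda).
$$

**Lemma 5.1.** *If $\rho$ is bounded on $B_{r_0}\times[0,T^\lambda)$ for some $r_0\in(0,1]$, then $\int_0^{T^\lambda}\|\nabla^2n\|^2<\infty$.*

**Proof. Step One: The test function.** The bubble resists fluid moving through it. We build this friction into the test function.

Let $\sigma=\nu/(\theta\beta)$, and let $\zeta$ be the bounded solution of
$$
\zeta(s)=1+2\sigma\int_s^\infty\frac{y^2-s^2}{y(1+y^2)^2}\,\zeta(y)\,dy,\qquad s\ge0 .
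$$
The kernel is nonnegative and at most $y(1+y^2)^{-2}$, so the Volterra iteration converges and $\zeta>1$. Differentiating, we find
$$
\zeta'(s)=-4\sigma s\int_s^\infty\frac{\zeta(y)\,dy}{y(1+y^2)^2},\qquad s\Big(\frac{\zeta'}s\Big)'=\frac{4\sigma\zeta}{(1+s^2)^2}.
$$
Thus $g=\zeta-1$ satisfies $0<g\le C(1+s^2)^{-1}$, $|g'|\le C(1+s)^{-3}$ and $s^2|g''|\le C$. Define
$$
G(x,t)=\chi(r/r_0)\Big[\log\frac1r+\int_{r/\ell(t)}^\infty\frac{g(s)}s\,ds\Big]\ge0,\qquad \Phi=-\nabla G .
$$
For $0<r<r_0/2$, the equation for $\zeta$ gives
$$
\Phi=\zeta(r/\ell)\frac{x}{r^2},\qquad \beta\nabla(\nabla\cdot\Phi)=\frac\nu\theta(\nabla Q\odot\nabla Q)\Phi.\tag{5.1}
$$

For $r\ge r_0/2$, the spatial derivatives of $G$ up to order three are bounded. Below, $\nabla\cdot\Phi$ is the pointwise divergence; for fixed $t$ it is $O(|\log r|)$ at the origin. We have $G_t=\chi(r/r_0)g(r/\ell)\ell_t/\ell$, and by scaling
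$$
r|\Phi|+r^2|\nabla\Phi|+\|G\|+\|\nabla\cdot\Phi\|_{L^1}\le C,\qquad |G_t|\le C|\ell_t|m,\qquad \|r\Phi_t\|\le C|\ell_t|.\tag{5.2}
$$

**Step Two: The density at the origin.** We multiply the momentum equation by $\Phi$. All integrations by parts are done outside a small disc, whose radius then tends to zero. Recall that $u=O(r)$.

By (5.2), (3.7) and Lemma 3.1,
$$
\int\rho\dot u\cdot\Phi=\frac d{dt}\int\rho u\cdot\Phi-\int\rho u\cdot(\Phi_t+u\cdot\nabla\Phi)=\frac d{dt}\int\rho u\cdot\Phi+O(\mathcal D).
$$
The pressure term is bounded:
$$
\int\nabla p\cdot\Phi=-2\pi\zeta(0)p(0,t)-\int p\,\nabla\cdot\Phi=O(1).
$$
Since $\Phi$ is a gradient, (5.1) gives
$$
\int Lu\cdot\Phi=\beta\int\nabla(\nabla\cdot u)\cdot\Phi=-2\pi\beta\zeta(0)\,\nabla\cdot u(0,t)+\frac\nu\theta\int u\cdot(\nabla Q\odot\nabla Q)\Phi+O(\|u\|).
$$
By the director equation, the elastic force contributes
$$
-\nu\int(\Phi\cdot\nabla n)\cdot h=-\frac\nu\theta\int(\Phi\cdot\nabla n)\cdot n_t-\frac\nu\theta\int u\cdot(\nabla n\odot\nabla n)\Phi .
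$$

The two friction terms cancel up to $C\|u/r\|\,\|\nabla n\odot\nabla n-\nabla Q\odot\nabla Q\|$, which is $O(\mathcal D)$ by Lemma 3.3(b). Also $-\nabla\cdot u(0,t)=\frac d{dt}\log\rho(0,t)$, because $u(0,t)=0$. With $c_1=2\pi\beta\theta\zeta(0)$, we arrive at
$$
\frac d{dt}\Big[\theta\int\rho u\cdot\Phi-c_1\log\rho(0,t)\Big]=-\nu\int(\Phi\cdot\nabla n)\cdot n_t+O(\mathcal D).\tag{5.3}
$$

**Step Three: The weighted energy.** The integral on the right of (5.3) is a flux of elastic energy. Indeed, since $n\cdot n_t=0$,
$$
\frac d{dt}\,\frac\nu2\int G|\nabla n|^2=\frac\nu2\int G_t|\nabla n|^2+\nu\int(\Phi\cdot\nabla n)\cdot n_t-\nu\theta\int G|h|^2+\nu\int G\,h\cdot(u\cdot\nabla n).
$$
We add the momentum equation multiplied by $Gu$, which cancels the last term. The new terms are estimated by (5.2), (3.6), (3.7) and Lemma 3.1:
$$
\begin{aligned}
&\int\rho|u|^2\big(|G_t|+|u||\Phi|\big)\le C\|\sqrt\rho\,u\|\big(|\ell_t|\,\|u/r\|+\||u|^2/r\|\big)\le C\mathcal D,\\
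&\int Gu\cdot Lu\le C\|\nabla u\|\,\|u/r\|\le C\mathcal D,\qquad \Big|\int p\,\nabla\cdot(Gu)\Big|\le C\|\nabla u\| .
\end{aligned}
$$
In the viscous term we used $G\ge0$ and $\mu+\kappa\ge0$. Writing $\mathcal E=\frac12\int G(\rho|u|^2+\nu|\nabla n|^2)\ge0$, we get
$$
\frac{d\mathcal E}{dt}\le\frac\nu2\int G_t|\nabla n|^2+\nu\int(\Phi\cdot\nabla n)\cdot n_t+C\mathcal D.\tag{5.4}
$$

Since $\|G_t\|\le C|\ell_t|$, Lemma 3.3(b) allows us to replace $n$ by $Q$ in the first integral, with an error $O(\mathcal D)$. By scaling,
$$
\frac\nu2\int G_t|\nabla n|^2=c_2\frac{\ell_t}\ell+O(\mathcal D),\qquad c_2=8\pi\nu\int_0^\infty\frac{g(s)\,s\,ds}{(1+s^2)^2}>0.\tag{5.5}
$$
Combining (5.3)–(5.5), we obtain the key inequality
$$
\frac d{dt}\Big[c_2\log\frac1\ell-c_1\log\rho(0,t)+\mathcal E+\theta\int\rho u\cdot\Phi\Big]\le C\mathcal D.\tag{5.6}
$$

**Step Four: Conclusion.** Splitting the integral at $r_1=(2+\|\nabla u\|)^{-1}$, we have
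$$
\Big|\int\rho u\cdot\Phi\Big|\le Cr_1\|u/r\|+C\|\sqrt\rho\,u\|\Big(\log\frac1{r_1}\Big)^{1/2}\le C\big(\log(2+\|\nabla u\|)\big)^{1/2}.
$$
We integrate (5.6) and use $\mathcal E\ge0$ and the upper bound for $\rho(0,t)$. This gives
$$
\log(1/\ell)\le C\big(\log(2+\|\nabla u\|)\big)^{1/2},
$$
and hence $\ell^{-1}\le C(2+\|\nabla u\|)$. By (3.2) and Lemma 3.3(b), $\|\nabla^2n\|^2\le C\mathcal D$, which is integrable. $\square$

The next continuation criterion is of a known type [9, 25]. We include a proof for the torus.

**Lemma 5.2.** *If $\rho$ is bounded on $T^2\times[0,T^\lambda)$ and $\int_0^{T^\lambda}\|\nabla^2n\|^2<\infty$, then the solution extends beyond $T^\lambda$.*

**Proof.** Put $\mathcal S=\nabla n\odot\nabla n-\frac12|\nabla n|^2I_2$ and $\Sigma=pI_2+\nu\mathcal S$, so that $\rho\dot u=Lu-\nabla\cdot\Sigma$. Using the equations and $|\nabla n|^2\le|\Delta n|$, we have
$$
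|\dot\Sigma|+|\Sigma||\nabla u|\le C\big(|\nabla u|(1+|\nabla n|^2)+|\nabla n|^2|\nabla^2n|+|\nabla n||\nabla^3n|\big).
$$

Multiply the momentum equation by $\dot u$. Separately, apply $\partial_t+\nabla\cdot(u\,\cdot)$ to it and multiply by $\dot u$. As in [12], these operations give
$$
\frac d{dt}\int\Big(\frac\mu2|\nabla u|^2+\frac{\mu+\kappa}2(\nabla\cdot u)^2-\Sigma:\nabla u\Big)+\|\sqrt\rho\,\dot u\|^2\le C\int\big(|\nabla u|^2+|\dot\Sigma|+|\Sigma||\nabla u|\big)|\nabla u|,\tag{5.7}
$$
$$
\frac d{dt}\|\sqrt\rho\,\dot u\|^2+\mu\|\nabla\dot u\|^2\le C\big\||\nabla u|^2+|\dot\Sigma|+|\Sigma||\nabla u|\big\|^2.\tag{5.8}
$$
Let $K=\||\nabla n|(|\nabla u|+|\nabla^2n|)\|$. Differentiating the director equation and multiplying by $-\nabla\Delta n$, we also get
$$
\frac d{dt}\|\nabla^2n\|^2+\theta\|\nabla^3n\|^2\le C\int|\nabla u||\nabla^2n|^2+CK^2.\tag{5.9}
$$

**Step One: First-order estimates.** Set
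$$
A_1=1+\|\nabla u\|^2+\|\nabla^2n\|^2,\quad A_2=\|\sqrt\rho\,\dot u\|^2+\|\nabla^3n\|^2,\quad A_3=\|\nabla u\|_{L^4}^2+\|\nabla^2n\|_{L^4}^2 .
$$
The field $v=u-\beta^{-1}\nabla\Delta^{-1}p$ solves $Lv=\rho\dot u+\nu\nabla\cdot\mathcal S$, and $\nabla(u-v)$ is bounded in $L^4$. Elliptic estimates and Lemma 3.1 give
$$
A_3\le C+CA_1^{1/2}(A_2^{1/2}+K),\qquad K^2\le CA_1^{1/2}A_3 .
$$
Hence $A_3\le C(A_1^{1/2}A_2^{1/2}+A_1^{3/2})$.

The right sides of (5.7) and (5.9) are at most $C(A_1+A_1^{1/2}A_3+KA_2^{1/2})$. For any $\tau>0$, this is at most $\tau A_2+C(\tau)A_1^2$. Since $\|\Sigma\|\le C(1+\|\nabla^2n\|)$, the functional in (5.7) plus a large multiple of $1+\|\nabla^2n\|^2$ is comparable to $A_1$. By assumption $A_1\in L^1_t$, so Gronwall's inequality gives $A_1\in L^\infty_t$ and $A_2\in L^1_t$.

**Step Two: Lipschitz bounds.** Now $n_t-\theta\Delta n\in L^\infty_tL^4_x$, and the heat kernel estimate shows that $\nabla n$ is bounded. The right side of (5.8) is then at most $C(1+A_2)$. By conservation of mass and Poincaré's inequality, $\dot u\in L^2_tL^4_x$. Thus $v\in L^2_tW^{2,4}_x$.

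In particular $\nabla\cdot u\in L^2_tL^\infty_x$, so $\rho$ has a positive lower bound. The continuity equation and the logarithmic estimate for singular integrals give
$$
\frac d{dt}\|\nabla\rho\|_{L^4}\le C(1+\|\nabla u\|_\infty)\|\nabla\rho\|_{L^4}+C\|\nabla^2v\|_{L^4},
$$
$$
\|\nabla u\|_\infty\le C\|\nabla^2v\|_{L^4}+C\log(2+\|\nabla\rho\|_{L^4}).
$$
Therefore $\nabla\rho\in L^\infty_tL^4_x$ and $u\in L^2_tW^{2,4}_x$.

**Step Three: Higher norms.** Divide the momentum equation by $\rho$ and estimate $\mathcal N_s=1+\|(\rho,u,\nabla n)\|_s^2$ for $s\ge3$. We use the usual Moser inequalities, together with their versions
$$
\|[\nabla^s,\rho^{-1}]Lu\|_{L^{4/3}}\le C\big(\|\nabla\rho\|_{L^4}\|u\|_{s+1}+\|\rho\|_s\|\nabla^2u\|_{L^4}\big),
$$
$$
\|[\nabla^s,u\cdot\nabla]\rho\|\le C\big(\|\nabla u\|_\infty\|\rho\|_s+\|\nabla\rho\|_{L^4}\|\nabla^su\|_{L^4}\big).
$$
In the pressure and elastic terms, one derivative is moved onto $\nabla^su$. The factors $\|u\|_{s+1}$ and $\|\nabla n\|_{s+1}$ are absorbed by the dissipation, using Lemma 3.1 for $\|\nabla^su\|_{L^4}$. The result is
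$$
\frac d{dt}\mathcal N_s\le C\big(1+\|u\|_{W^{2,4}}^2\big)\mathcal N_s .
$$
All Sobolev norms therefore stay bounded, and the solution extends. $\square$

**Proof of Theorem 2.3.** The second assertion is Lemma 5.1. If $\rho$ were bounded on $T^2\times[0,T^\lambda)$, Lemmas 5.1 and 5.2 would contradict the maximality of $T^\lambda$. $\square$

**Proof of Theorem 2.1.** Let $N=2$. Take $W_0=-c(\sin x_1,\sin x_2)$, with $c>0$ chosen so that $\|W_0\|_*=\frac12$. Put
$$
\ell_0=\varepsilon^2,\qquad n_0=\frac{Q_{\ell_0}+\varepsilon W_0}{|Q_{\ell_0}+\varepsilon W_0|}.
$$
For small $\varepsilon$ this map is smooth and symmetric. Since $|W_0|\le Cr$ and $W_0\cdot e_3=0$, (3.2) gives $\|Q_{\ell_0}\cdot W_0\|_*\le C\ell_0^{1/2}=C\varepsilon$. Expanding the denominator, we get
$$
\|n_0-Q_{\ell_0}-\varepsilon W_0\|_*\le C\varepsilon^2 .
$$
For $\rho_0=1$ and $u_0=0$ we have $\mathcal F_0=0$, whatever $\lambda$ and $P$ are. So (2.3) holds, with $\varepsilon\le\varepsilon_0$, once $\varepsilon$ is small in terms of $\mu,\nu,\theta,T$ only. Theorem 2.2 gives $T^\lambda\le T$, and Theorem 2.3 gives (2.1). By (3.3), $E(n_0)=4\pi+O(\varepsilon^2)$.

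If $N=3$, then (1.2) implies $\mu+\kappa\ge0$, so the two-dimensional result applies. Extend that solution independently of $x_3$, with $u_3=0$. The extension solves (1.1) on $T^3$. By uniqueness it is the solution with data $(1,0,n_0)$, and it satisfies (2.1). $\square$
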